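\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{exa}[thm]{Example}

\newcommand{\X}{\mathsf{X}}
\newcommand{\inc}{\mathit{inc}}
\newcommand{\dec}{\mathit{dec}}
\newcommand{\zero}{\mathit{zero}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Zero}{\mathsf{Zero}}
\newcommand{\Mark}{\mathsf{Mark}}
\newcommand{\tr}{\mathsf{tt}}
\newcommand{\fa}{\mathsf{ff}}
\newcommand{\go}[1]{\langle #1\rangle}
\DeclareMathOperator{\order}{order}

\begin{document}

\title[Undecidability of higher-order $\beta$-matching]
{A Short Proof of the Undecidability of Higher-order $\beta$-Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higher-order $\beta$-matching asks, for simply typed $\lambda$-terms $F$ and $N$,
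whether $F\,M =_\beta N$ holds for some $M$ of the right type.
The problem is undecidable at order~$6$, by proofs of Loader, Joly, and Dudenhefner.

We give a short, direct reduction from two-counter machines.
A run is written as a term, and the counters are the numbers of its free variables of two colours.
Two equations suffice.
One fixes the shape of a solution, and the other checks the run, one variable at a time.

A separate variant of the construction shows undecidability at order~$5$, as conjectured by Loader.
\end{abstract}

\maketitle

\section{Introduction}

An instance of higher-order $\beta$-matching consists of closed simply typed terms
$F : \sigma \to \tau$ and $N : \tau$.
It asks for a closed term $M : \sigma$ such that $F\,M$ and $N$ have the same $\beta$-normal form.
The question of its decidability goes back to Huet; see the survey~\cite{Dowek01}.
Modulo $\beta\eta$ and over one ground type, Stirling~\cite{Stirling09} gave a decision procedure.
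Modulo $\beta$ alone the problem is undecidable, already for $\sigma$ of order~$6$.

Three proofs of this fact precede the present one.
Loader~\cite{Loader03} reduces from a variant of $\lambda$-definability,
which needs an undecidability proof of its own~\cite{Loader01}.
Joly~\cite{Joly03,Joly05} encodes register machines into $\lambda$-definability at the
``monster type'' $(((\iota\to\iota)\to\iota)\to\iota)\to\iota\to\iota$,
and obtains the result on matching as a consequence.
Dudenhefner~\cite{Dudenhefner26} reduces from string rewriting and verifies the reduction in the Rocq Prover.
His instance has five equations.
Two of them confine solutions to a grammar with two layers.
The other three first grow a word, unfolding into one equation for each position,
and then simulate rewriting across adjacent positions.

Our proof rests on a single invariant:
\emph{the value of a counter is the number of free variables of its colour}.
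An increment applies a new variable, a decrement binds a free one,
and a zero test requires that no variable of its colour be free.
These conditions concern one variable at a time,
so a finite table can check them at the place where that variable is bound.
There are no positions, no adjacency, no initialization phase, and no intermediate definability problem.
Every constructor has exactly one argument, which makes the analysis of shapes a few lines long.
Beyond basic properties of the simply typed $\lambda$-calculus,
we cite only Minsky's theorem on two-counter machines.

Several ingredients are borrowed.
Restricting solutions through the absence of $\eta$ is Loader's strategy.
We use it in the form found in~\cite{Dudenhefner26}, where it is traced to~\cite[Proposition~3.4]{Dowek01}:
substitute identities and require a bare variable as the result.
The coding of finite sets by projections and the packing of equations into one instance
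are also as in~\cite{Dudenhefner26}.
Testing the body of an abstraction under several values of its variable is familiar
from~\cite{Loader01,Urzyczyn09}.
Pairing increments with decrements by names is known from automata on data words~\cite{DemriLazic09}.
The closest earlier plan is Joly's, to whom the use of register machines and of binders of monster type is due.
We know his two papers through their abstracts and the account in~\cite{Dudenhefner26},
and we claim no priority over details of his encoding.

\subsection*{Paper organization}
\begin{description}
\item[Section~\ref{sec:prelim}] Matching and two-counter machines.
\item[Section~\ref{sec:undec}] The complete proof of undecidability, at order~$6$.
\item[Section~\ref{sec:five}] An extension to order~$5$, not needed for the main theorem.
\item[Section~\ref{sec:concl}] Concluding remarks.
\end{description}

\section{Preliminaries}\label{sec:prelim}

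\subsection*{Higher-order $\beta$-Matching}

Simple types are built from one atom $\iota$, with $\order(\iota) = 1$ and
$\order(\sigma \to \tau) = \max(1 + \order(\sigma), \order(\tau))$.
Terms are taken up to renaming of bound variables, substitution avoids capture, and $I := \lambda x.x$.
We use subject reduction, normalization, and confluence for $\beta$-reduction of simply typed terms~\cite{BDS13}.

The \emph{tails} of $\sigma_1 \to \cdots \to \sigma_n \to \iota$ are the types
$\sigma_{j+1} \to \cdots \to \sigma_n \to \iota$ for $0 \le j \le n$.
A typed normal term is either an abstraction or of the form $x\,N_1 \ldots N_j$.
In the second case its type is the $j$-th tail of the type of $x$, and the $N_i$ are normal.

\begin{problem}[Matching]\label{prb:match}
Given types $\sigma, \tau$ and closed terms $F : \sigma \to \tau$ and $N : \tau$,
decide whether $F\,M =_\beta N$ for some closed $M : \sigma$.
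The \emph{order} of the instance is $\order(\sigma)$.
\end{problem}

A finite system of well-typed equations $\X\,\vec A_i =_\beta B_i$ $(1 \le i \le n)$
in one closed unknown $\X : \sigma$, which does not occur in $\vec A_i$ or $B_i$, amounts to a single instance.
Indeed, let $\vec y$ list the free variables of all $\vec A_i$ and $B_i$, and put
\[
F := \lambda x.\lambda \vec y.\lambda r.\,r\,(x\,\vec A_1) \ldots (x\,\vec A_n),
\qquad
N := \lambda \vec y.\lambda r.\,r\,B_1 \ldots B_n .
\]
By confluence, a closed $M : \sigma$ satisfies $F\,M =_\beta N$ iff it satisfies every equation.
We therefore work with systems.

\subsection*{Two-Counter Machines}

Throughout, $c$ and $d$ range over $\{1,2\}$.

\begin{defi}[Machine]
A \emph{machine} consists of a finite set $Q$ of states, two states $q_0, q_f \in Q$,
and partial functions $\inc_c, \dec_c, \zero_c$ from $Q$ to $Q$.
From a configuration $(q, n_1, n_2) \in Q \times \mathbb{N}^2$ it may take any of the following steps,
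provided that the new state is defined.
\begin{itemize}
\item \emph{Increment}: add $1$ to $n_c$ and go to $\inc_c(q)$.
\item \emph{Decrement}: if $n_c > 0$, subtract $1$ from $n_c$ and go to $\dec_c(q)$.
\item \emph{Zero test}: if $n_c = 0$, go to $\zero_c(q)$.
\end{itemize}
A configuration is \emph{reachable} if some sequence of steps leads to it from $(q_0,0,0)$.
The machine \emph{accepts} if $(q_f,0,0)$ is reachable.
\end{defi}

\begin{thm}[{Minsky~\cite[Chapter~14]{Minsky67}}]\label{thm:minsky}
The Halting Problem many-one reduces to acceptance of machines.
\end{thm}

Minsky's two-register programs are machines in this sense:
the instruction ``jump if zero, otherwise decrement'' defines $\zero_c$ and $\dec_c$ at the same state.
The input is loaded by initial increments, and two final loops empty the counters before $q_f$ is entered.

\section{Undecidability of Higher-order $\beta$-Matching}\label{sec:undec}

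Fix a machine.
After setting up notation, we give one constraint that forces a term to be a chain of instructions,
and one that forces the chain to be a run.

\subsection*{Notation}

Extend $Q$ by three new elements to the set of \emph{values}
$V := Q \cup \{\bullet_1, \bullet_2, \bot\}$, and enumerate it as $v_1, \ldots, v_K$.
The value $v_i$ is represented by $\pi_{v_i} := \lambda s_1 \ldots s_K.s_i$,
of type $\kappa := \iota \to \cdots \to \iota \to \iota$ with $K$ arguments.
Functions $f : V \to V$ and $f' : V^2 \to V$ are represented by
\begin{align*}
\overline{f} &:= \lambda x.\lambda \vec s.\,x\,(\pi_{f(v_1)}\,\vec s\,) \ldots (\pi_{f(v_K)}\,\vec s\,)
 &&: \kappa \to \kappa,\\
\overline{f'} &:= \lambda x y.\lambda \vec s.\,x\,(\overline{f'(v_1,\cdot)}\,y\,\vec s\,) \ldots
 (\overline{f'(v_K,\cdot)}\,y\,\vec s\,)
 &&: \kappa \to \kappa \to \kappa.
\end{align*}
Thus $\overline f\,\pi_v =_\beta \pi_{f(v)}$ and $\overline{f'}\,\pi_v\,\pi_w =_\beta \pi_{f'(v,w)}$.

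Take disjoint infinite sets $P_1, P_2$ of variables, called \emph{tokens} of colour $1$ and $2$,
and five further variables $u, z_1, z_2, g_1, g_2$.
Their types are
\[
u : \kappa, \qquad z_c : \kappa \to \kappa, \qquad
g_c : \gamma := ((\kappa \to \kappa) \to \kappa) \to \kappa, \qquad
p : \kappa \to \kappa \ \text{ for tokens } p.
\]

\subsection*{Syntactic Constraints}

\begin{defi}[Chains]
\emph{Chains} are the terms of type $\kappa$ generated by
\[
W ::= u \mid p\,W \mid g_c\,(\lambda p.W) \mid z_c\,W \qquad (p \in P_c).
\]
\end{defi}

A chain is read from the inside out.
The four forms stand for the start of a run and for an increment, a decrement, and a zero test of counter $c$.

Let $E := \lambda h.h\,I$.
Let $R$ be the substitution that sends $g_c$ to $E$, sends $z_c$ and all tokens to $I$, and leaves $u$ unchanged.

\begin{lem}[Shape]\label{lem:shape}
Let $W : \kappa$ be a normal term in the variables above.
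Then $R(W) =_\beta u$ iff $W$ is a chain.
\end{lem}

\begin{proof}
For every $W'$, each of $R(p\,W')$, $R(g_c\,(\lambda p.W'))$, and $R(z_c\,W')$ reduces to $R(W')$.
Hence $R(W) =_\beta u$ for chains $W$.

For the converse we use induction on the size of $W$.
An abstraction is never $\beta$-equivalent to a variable, so $W$ is not an abstraction.
Having type $\kappa$, it is therefore $u$, $p\,W'$, $z_c\,W'$, or $g_c\,H$,
where $W' : \kappa$ and $H : (\kappa \to \kappa) \to \kappa$ are normal.
The type of $H$ is not a tail of the type of any of our variables.
So $H = \lambda p.W'$ with $W' : \kappa$, and we may choose $p \in P_c$.
In the three compound cases $R(W') =_\beta R(W) =_\beta u$.
Thus $W'$ is a chain, and so is $W$.
\end{proof}

\subsection*{Semantic Constraints}

We evaluate a chain to find the state that it leads to.
To inspect a token, we \emph{mark} it and evaluate again.
The marked token replaces the state by the signal $\bullet_c$, which then has to travel outwards unharmed.

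\begin{defi}[Tables]\label{def:tables}
Define $\Inc_c, \Zero_c, \Mark_c : V \to V$ and $\Dec_c : V^2 \to V$ as follows, for $q \in Q$ and $v \in V$.
\[
\begin{array}{l@{\qquad\quad}l}
\Inc_c(q) = \inc_c(q) & \Inc_c(\bullet_d) = \bullet_d\\[2pt]
\Dec_c(q, \bullet_c) = \dec_c(q) & \Dec_c(\bullet_d, v) = \bullet_d\\[2pt]
\Zero_c(q) = \zero_c(q) & \Zero_c(\bullet_d) = \bullet_d \ \text{ if } d \neq c\\[2pt]
\Mark_c(q) = \bullet_c
\end{array}
\]
All entries that are not listed, or whose right-hand side is undefined, are $\bot$.
\end{defi}

Let $G_c := \lambda h.\,\overline{\Dec_c}\,(h\,\overline{\Inc_c})\,(h\,\overline{\Mark_c})$, of type $\gamma$.
For a finite set $Y$ of marked tokens, let $S_Y$ be the substitution
\[
u \mapsto \pi_{q_0}, \qquad z_c \mapsto \overline{\Zero_c}, \qquad g_c \mapsto G_c, \qquad
p \mapsto \begin{cases}
\overline{\Mark_c} & \text{if } p \in P_c \cap Y,\\
\overline{\Inc_c} & \text{if } p \in P_c \setminus Y.
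\end{cases}
\]
For $p \in P_c \setminus Y$ we have
$S_Y(g_c\,(\lambda p.W)) =_\beta \overline{\Dec_c}\;S_Y(W)\;S_{Y \cup \{p\}}(W)$.
By induction, every chain $W$ thus has a unique value $[W]_Y \in V$ with $S_Y(W) =_\beta \pi_{[W]_Y}$.
For $p \in P_c$ these values satisfy
\[
\begin{aligned}
{[u]_Y} &= q_0, & [z_c\,W]_Y &= \Zero_c([W]_Y),\\
[p\,W]_Y &= \Mark_c([W]_Y) \ \text{ if } p \in Y, \qquad & [p\,W]_Y &= \Inc_c([W]_Y) \ \text{ if } p \notin Y,
\end{aligned}
\]
\[
[g_c\,(\lambda p.W)]_Y = \Dec_c([W]_Y, [W]_{Y \cup \{p\}}) \ \text{ if } p \notin Y.
\]
We write $[W]$ for $[W]_\emptyset$ and $[W]_p$ for $[W]_{\{p\}}$.
Observe that
\begin{equation}\label{eq:free}
\text{if } [W] \in Q, \text{ then: } \quad [W]_p \in Q \iff p \text{ is not free in } W.
\end{equation}
Indeed, if $p$ is not free, then $[W]_p = [W]$.
If $p$ is free, then $\Mark_c$ produces a non-state where $p$ occurs,
and no table returns a state unless its first argument is one.

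\begin{defi}[Valid Chains]
A chain $W$ is \emph{valid} if $[W] \in Q$ and $[W]_r = \bullet_d$ for every free token $r$ of $W$,
where $d$ is the colour of $r$.
A valid chain \emph{describes} the configuration $([W], n_1, n_2)$,
where $n_d$ is the number of its free tokens of colour $d$.
\end{defi}

\begin{exa}
Let $Q = \{q_0\}$, with all six partial functions defined.
The chain $p\,u$ with $p \in P_1$ describes $(q_0,1,0)$, and $z_1\,(g_1\,(\lambda p.p\,u))$ describes $(q_0,0,0)$.
The three ways to misuse a counter are all detected.
\begin{itemize}
\item Reusing a token: $[p\,(p\,u)]_p = \Mark_1(\bullet_1) = \bot$.
\item Decrementing an empty counter: $[g_1\,(\lambda p.u)] = \Dec_1(q_0,q_0) = \bot$.
\item Testing a nonempty counter for zero: $[z_1\,(p\,u)]_p = \Zero_1(\bullet_1) = \bot$.
\end{itemize}
\end{exa}

\begin{lem}[Runs]\label{lem:runs}
A configuration is reachable iff some valid chain describes it.
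\end{lem}

\begin{proof}
We first show the following for every chain $W$ and every $p \in P_c$.
\begin{enumerate}
\item $p\,W$ is valid iff $W$ is valid, $\inc_c([W])$ is defined, and $p$ is not free in $W$.
\item $g_c\,(\lambda p.W)$ is valid iff $W$ is valid, $\dec_c([W])$ is defined, and $p$ is free in $W$.
\item $z_c\,W$ is valid iff $W$ is valid, $\zero_c([W])$ is defined, and $W$ has no free token of colour $c$.
\end{enumerate}
By the left column of Definition~\ref{def:tables}, the value of the longer chain is a state
iff $[W]$ is a state at which the machine function is defined and, in case~(2), $[W]_p = \bullet_c$.
The value is then $\inc_c([W])$, $\dec_c([W])$, or $\zero_c([W])$, respectively.
So assume $[W] \in Q$, and consider a token $r \in P_d$.

(1) For $r \neq p$ we have $[p\,W]_r = \bullet_d$ iff $[W]_r = \bullet_d$.
Moreover, $[p\,W]_p = \bullet_c$ iff $[W]_p \in Q$.
By~\eqref{eq:free}, this holds iff $p$ is not free in $W$.

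(2) For $r \neq p$ we have $[g_c\,(\lambda p.W)]_r = \bullet_d$ iff $[W]_r = \bullet_d$.
The extra condition $[W]_p = \bullet_c$ implies that $p$ is free in $W$, by~\eqref{eq:free},
and is then just what validity of $W$ requires of $p$.

(3) We have $[z_c\,W]_r = \bullet_d$ iff $[W]_r = \bullet_d$ and $d \neq c$.

This proves (1)--(3).
Now $u$ describes $(q_0,0,0)$.
By (1)--(3), every other valid chain extends a valid chain,
and the configurations that the two describe are related by one step.
So described configurations are reachable.
Conversely, every step from a configuration described by $W$ is matched by one of (1)--(3):
take a new $p \in P_c$ for an increment, and any free $p \in P_c$ for a decrement.
So reachable configurations are described.
\end{proof}

The two constraints together give the main result.

\begin{thm}\label{thm:main}
Acceptance of machines many-one reduces to higher-order $\beta$-matching at order~$6$.
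\end{thm}

\begin{proof}
Let $\sigma := (\kappa \to \kappa) \to (\kappa \to \kappa) \to \gamma \to \gamma \to \kappa \to \kappa$.
The types $\kappa$, $\gamma$, $\sigma$ have orders $2$, $5$, $6$.
From the machine we compute the following system in $\X : \sigma$.
\[
\X\;I\;I\;E\;E\;u =_\beta u,
\qquad\qquad
\X\;\overline{\Zero_1}\;\overline{\Zero_2}\;G_1\;G_2\;\pi_{q_0} =_\beta \pi_{q_f}.
\]

If the machine accepts, Lemma~\ref{lem:runs} gives a chain $W$ without free tokens such that $[W] = q_f$.
The term $\lambda z_1 z_2 g_1 g_2 u.W$ is closed and has type $\sigma$.
It solves the first equation by Lemma~\ref{lem:shape}, and the second because $S_\emptyset(W) =_\beta \pi_{q_f}$.

Conversely, let $M$ be a solution, and let $W : \kappa$ be the normal form of $M\,z_1\,z_2\,g_1\,g_2\,u$.
The first equation says $R(W) =_\beta u$, so $W$ is a chain by Lemma~\ref{lem:shape}.
The second says $[W] = q_f$.
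As $W$ has no free tokens, it is valid and describes $(q_f,0,0)$.
By Lemma~\ref{lem:runs} the machine accepts.
\end{proof}

\begin{cor}\label{cor:undec}
Higher-order $\beta$-matching is undecidable, already at order~$6$ and over one atom.
Every recursively enumerable problem many-one reduces to it.
\end{cor}

\begin{proof}
Combine Theorems~\ref{thm:minsky} and~\ref{thm:main} with the many-one completeness of the Halting Problem.
\end{proof}

In particular, this covers the reduction stated in~\cite{Dudenhefner26}.
Its source problem $\mathbf{0}^+ \Rightarrow^* \mathbf{1}^+$ asks whether given rules $ab \Rightarrow cd$
rewrite $\mathbf{0}^n$ to $\mathbf{1}^n$ for some $n > 0$, and is plainly recursively enumerable.

\section{On Matching at Order Five}\label{sec:five}

Loader conjectured that order~$5$ suffices, and~\cite[Section~6]{Dudenhefner26} lists this case as open.
To save one order we make tokens Boolean.
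They can then no longer be links of the chain and have to be passed as arguments,
where a solution may put any Boolean term in their place.
The remedy is that a nonconstant Boolean term has a \emph{first} variable that it reads,
and that this variable can be detected by making it fail.

\subsection*{Syntactic Constraints}

Let $B := \iota \to \iota \to \iota$.
Fix a variable $e : \iota$, which stands for failure, and define three terms of type $B$:
\[
\tr := \lambda xy.x, \qquad \fa := \lambda xy.y, \qquad \Omega := \lambda xy.e.
\]
The \emph{modes} are the states in $Q$ and eight new elements $a_c, f_c, t_c, m_c$.
We represent a mode $s$ by a projection $\pi_s$ as before, and write $\mu$ for the type of these projections.
The type $\theta := \mu \to \iota \to \iota$ has order~$3$.
In this section we use variables of type $B$, called \emph{Booleans}, and
\[
z_c : \theta \to \theta, \qquad d_c : B \to B \to \theta \to \theta, \qquad
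g_c : (B \to B \to \theta) \to \theta, \qquad u : \theta.
\]
These types have order at most~$4$.
Hence the type $\sigma'$ of $\lambda z_1 z_2 d_1 d_2 g_1 g_2 u.u$ under this assignment has order~$5$.
Chains are now given by
\[
W ::= u \mid g_c\,(\lambda y p.W) \mid d_c\,H\,N\,W \mid z_c\,W,
\]
where $H$ and $N$ are arbitrary normal terms of type $B$.
We name bound variables apart and read chains from the outside in.
The link $g_c$ is an increment with \emph{flag} $y$ and \emph{token} $p$.
The link $d_c$ is a decrement with \emph{hint} $H$ and \emph{witness} $N$.
The link $z_c$ is a zero test.
Occurrences inside hints and witnesses do not count as links.

Let $J := \lambda b n.I$ and $E' := \lambda h.h\,\tr\,\tr$.
For a closed $M : \sigma'$, the normal form of $M\,z_1\,z_2\,d_1\,d_2\,g_1\,g_2\,u$ is a chain
iff $M$ solves
\begin{equation}\label{eq:shape5}
\X\;I\;I\;J\;J\;E'\;E'\;u =_\beta u.
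\end{equation}
The proof is that of Lemma~\ref{lem:shape}, with $R$ given by~\eqref{eq:shape5} and sending Booleans to $\tr$.
Each link again reduces under $R$ to the rest of the chain.
A normal term of type $\theta$ that is not an abstraction is $u$, or is $z_c$, $d_c$, or $g_c$
applied to one, three, or one arguments, respectively.
The argument of $g_c$ begins with two abstractions,
since neither $B \to B \to \theta$ nor $B \to \theta$ is a tail of the type of any of our variables.

\subsection*{Semantic Constraints}

We define terms of the same types as $u, z_c, d_c, g_c$ by
\[
U := \lambda m k.\,m\,\vec C, \quad
Z_c := \lambda x m k.\,m\,\vec C, \quad
D_c := \lambda b n x m k.\,m\,\vec C, \quad
G'_c := \lambda h m k.\,m\,\vec C.
\]
In each term, $\vec C$ lists one entry of type $\iota$ per mode, taken from that term's column in the table below.
We abbreviate
\begin{gather*}
\go{s} := x\,\pi_s\,k, \qquad \go{v,w,s} := h\,v\,w\,\pi_s\,k,\\
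\go{v,w,s} \wedge \go{v',w',s'} := h\,v\,w\,\pi_s\,(h\,v'\,w'\,\pi_{s'}\,k).
\end{gather*}
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
\text{mode} & U & Z_c & D_c & G'_c\\ \hline
q \in Q & k \text{ or } e & \go{\zero_c(q)} & \go{\dec_c(q)}
  & \go{\Omega,\Omega,\inc_c(q)} \wedge \go{\tr,\tr,a_c}\\
a_c & e & e & b\,(n\,k\,e)\,\go{a_c} & \go{\fa,\Omega,a_c}\\
f_c & k & \go{f_c} & n\,e\,\go{f_c} & \go{\Omega,\fa,f_c}\\
t_c & k & \go{t_c} & n\,\go{t_c}\,e & \go{\Omega,\tr,t_c} \wedge \go{\tr,\Omega,m_c}\\
m_c & k & \go{m_c} & b\,\go{t_c}\,(n\,\go{m_c}\,e) & \go{\fa,\tr,m_c}
\end{array}
\]
The entry of $U$ at $q$ is $k$ if $q = q_f$, and $e$ otherwise.
An entry that mentions an undefined state is $e$.
At a mode $s \notin Q$ with subscript $3 - c$, the entries of $Z_c$, $D_c$, $G'_c$ are
$\go{s}$, $\go{s}$, $\go{\Omega,\Omega,s}$.
With $k : \iota$ a free variable, we add to~\eqref{eq:shape5} the five equations
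\begin{equation}\label{eq:sem5}
\X\;Z_1\;Z_2\;D_1\;D_2\;G'_1\;G'_2\;U\;\pi_s\;k =_\beta k
\qquad (s \in \{q_0, f_1, f_2, t_1, t_2\}).
\end{equation}

All five use the same substitution $S$, which sends $z_c, d_c, g_c, u$ to $Z_c, D_c, G'_c, U$.
Let $N$ be a hint or a witness, and let $x_1, x_2 : \iota$ be new variables.
The normal form of $S(N)\,x_1\,x_2$ has type $\iota$, and its free variables are Booleans or among $x_1, x_2, e$.
It is therefore a binary tree with Booleans at the inner nodes and $x_1$, $x_2$, or $e$ at the leaves.
A \emph{valuation} replaces each Boolean by $\tr$, $\fa$, or $\Omega$.
Under a valuation the tree reduces to $x_1$, $x_2$, or $e$,
and we say accordingly that $N$ \emph{is true}, \emph{is false}, or \emph{fails}.
If the tree is a leaf, the outcome does not depend on the valuation.
Otherwise we call the Boolean at its top the \emph{root} of $N$.
Then $N$ fails whenever its root has the value~$\Omega$.

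By induction on the chain $W$, under any valuation $S(W)\,\pi_s\,k$ reduces to $k$ or to $e$.
In the first case we say that $W$ \emph{passes} in mode $s$.
The table can now be read as a recursive test.
The entry $k$ passes and $e$ does not.
The entry $\go{s}$ continues with the rest of the chain in mode $s$,
and $\go{v,w,s}$ does so after giving the values $v, w$ to the new flag and token.
A conjunction passes iff both conjuncts do.
Finally, $b$ and $n$ branch on the hint and on the witness, and the test does not pass if the term consulted fails.

\begin{lem}\label{lem:five}
The machine accepts iff some chain without free Booleans passes in the modes $q_0, f_1, f_2, t_1, t_2$.
\end{lem}

\begin{proof}
Suppose that $W$ is such a chain.
Following left conjuncts from mode $q_0$, we traverse all of $W$ while giving every Boolean the value $\Omega$.
This shows that the links of $W$ lead from state $q_0$ to state $q_f$.
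It remains to check the counters.
Fix $c$, and consider only increments, decrements, and zero tests of counter $c$.

\emph{Every decrement has a partner.}
Give $\Omega$ to all Booleans except the tokens of counter $c$.
By mode $f_c$, every witness is false when these tokens are $\fa$.
By the left conjuncts of mode $t_c$, every witness is true when they are $\tr$.
So every witness has a root, and the root is the token of an earlier increment.
We call that increment the \emph{partner} of the decrement.

\emph{An increment is the partner of at most one decrement.}
Let $p$ be its token.
At this increment, mode $t_c$ starts mode $m_c$ with $p$ set to $\Omega$.
Following left conjuncts, we traverse the rest of the chain in mode $m_c$, possibly switching once to $t_c$.
Every witness on the way is evaluated without failure, except the one at the switch.
So at most one witness has root $p$.

\emph{An increment is the partner of a decrement before the next zero test.}
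At this increment, the traversal from $q_0$ starts mode $a_c$ with its token $p$ set to $\tr$.
All other tokens, earlier or later, receive $\Omega$.
Mode $a_c$ can pass only by meeting a decrement with a true witness before it meets $z_c$ or $u$.
The root of that witness is a token whose value is not $\Omega$, so it is $p$.

Thus decrements are in bijection with increments.
Each comes after its partner, with no zero test in between.
So the counter is never negative, and it is zero at every zero test and at the end.
Hence $W$ spells an accepting run.

Conversely, write an accepting run as a chain.
Pair each decrement with the latest \emph{pending} (not yet paired) increment of the same counter,
and use the flag and token of that increment as hint and witness.
No increment of counter $c$ is pending at a link $z_c$ or at the end.

Mode $f_c$ passes because every witness of counter $c$ is false.
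Next, let mode $a_c$ start at some increment.
It meets only false hints until it reaches the decrement paired with that increment.
There both hint and witness are true, and neither $z_c$ nor $u$ comes earlier.
So all these tests pass, and hence mode $q_0$ passes.
For mode $t_c$, we claim that every final segment of the chain passes
\begin{itemize}
\item in mode $t_c$, if all pending increments of counter $c$ have token $\tr$;
\item in mode $m_c$, if one pending increment of counter $c$ has flag $\tr$,
all later pending ones have flag $\fa$, and all other pending ones have token $\tr$.
\end{itemize}
We use simultaneous induction on the segment.
Both modes pass at $u$, and zero tests and links of the other counter preserve both conditions.
At $g_c$, the table supplies exactly the values that the conditions require.
At $d_c$ in mode $t_c$, the witness is true.
At $d_c$ in mode $m_c$, there are two cases.
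If the distinguished increment is the one being paired, the hint is true and the first condition holds afterwards.
If a later one is being paired, the hint is false, the witness is true, and the second condition persists.
Nothing is pending at the start, so the whole chain passes in mode $t_c$.
\end{proof}

\begin{thm}\label{thm:five}
Higher-order $\beta$-matching is undecidable at order~$5$, over one atom.
\end{thm}

\begin{proof}
A closed $M : \sigma'$ solves~\eqref{eq:shape5} and~\eqref{eq:sem5}
iff the normal form of $M\,z_1\,z_2\,d_1\,d_2\,g_1\,g_2\,u$ is a chain that passes in the five modes.
This normal form has no free Booleans,
and every chain $W$ without free Booleans arises from $M = \lambda z_1 z_2 d_1 d_2 g_1 g_2 u.W$.
By Lemma~\ref{lem:five}, the system is solvable iff the machine accepts.
Now apply Theorem~\ref{thm:minsky}.
\end{proof}

\section{Conclusion}\label{sec:concl}

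Once counters are read as numbers of free variables,
the undecidability of $\beta$-matching at order~$6$ needs two equations and two lemmas.
The absence of $\eta$ is used at one point, in Lemma~\ref{lem:shape},
where an abstraction cannot be equivalent to a variable.
With Booleans in place of function variables, a similar encoding reaches order~$5$.
Unlike the proof in~\cite{Dudenhefner26}, the arguments given here have not been mechanized.

\end{document}
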